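\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{A direct proof of strong well-posedness for cyclic catalytic reaction--diffusion SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

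\begin{abstract}
We give a short proof of the strong well-posedness theorem of Xiong and Xu for cyclic catalytic reaction--diffusion systems with mutation, immigration and spatially colored noise. The proof rests on a pointwise inequality for an explicit convex regularization of the Hellinger distance. This inequality yields pathwise uniqueness, and it also shows that globally Lipschitz approximations form a Cauchy family on the prescribed Wiener space. No boundary occupation estimate, compactness argument or martingale problem is needed. The proof also covers the critical case, in which the gap between the cyclic drift and one quarter of the noise variance vanishes.
\end{abstract}

\section{Introduction}\label{sec:intro}

A cyclic catalytic system consists of $K$ populations, each of which branches at a rate proportional to the local density of the next one. The noise coefficient of type $i$ is then $\sqrt{u_iu_{i+1}}$, which fails to be Lipschitz in both arguments. The two-type model goes back to Dawson and Perkins \cite{DP98} and the cyclic one to Fleischmann and Xiong \cite{FX01}.

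For the system without space, Dawson, Fleischmann and Xiong \cite{DFX05} obtained pathwise uniqueness when zero is absorbing for every coordinate, and Dawson and Perkins \cite{DP06} obtained uniqueness in law for catalytic networks with inward drift. Xiong and Xu \cite{XXsde} used Malliavin compactness to construct strong solutions from interior initial states, when the mutation rate from the catalyst is at least one quarter of the branching parameter. For a single heat equation with colored noise, Mytnik, Perkins and Sturm \cite{MPS06} extended the method of Yamada and Watanabe \cite{YW71}. Their theorem concerns scalar equations and does not cover the coupled coefficient above.

We consider, for $x\in(0,1)$ and with Neumann boundary conditions, the system
\begin{equation}\label{eq:spde}
 \dd u_i=\Bigl[\frac12\Delta u_i+\sum_{j=1}^Kq_{ij}(x)u_j+\theta_i(x)\Bigr]\dd t
 +\sqrt{u_iu_{i+1}}\sum_{m=1}^\infty\sigma_{im}(x)\dd\beta_{im},
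 \qquad 1\le i\le K.
\end{equation}
Indices are taken modulo $K$, and the $\beta_{im}$ are independent Brownian motions. Put $\lambda_i=\sum_m\sigma_{im}^2$. Xiong and Xu \cite{XX} proved that \eqref{eq:spde} is strongly well posed if $q_{i,i+1}-\lambda_i/4$ is bounded below by a positive constant. For uniqueness, they estimate a regularized Hellinger distance up to a stopping time, and remove a boundary error by a separate entropy estimate that uses the strict gap. For existence, they remove three successive cutoffs. The last of these limits requires tightness, a Skorokhod representation, the identification of martingales and their brackets, and the Gy\"ongy--Krylov criterion.

The proof given here has three stages. First, we replace $\sqrt{yc}$ by the globally Lipschitz function $(\sqrt{yc}-\delta(y+c))^+$, and obtain positivity and moment bounds uniformly in $\delta$. Second, we compare two solutions, with possibly different values of $\delta$, by means of the convex function
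\begin{equation}\label{eq:Phi}
 \Phi(y,z)=y+z-2rs-2\eps(r+s),
 \qquad r=\sqrt{y+\eps^4},\quad s=\sqrt{z+\eps^4}.
\end{equation}
The term $-2\eps(r+s)$ is of order $\eps$, but it absorbs the boundary error pointwise. The remainder in It\^o's formula is at most $\eps$ times a polynomial in the solutions. Third, we read off the conclusions: the case $\delta=0$ is pathwise uniqueness, and the case $\delta>0$ says that the approximations are Cauchy. The argument only uses $q_{i,i+1}\ge\lambda_i/4$.

Several ideas come from earlier work. The use of the Hellinger distance for \eqref{eq:spde}, the sign of the heat term, and the cancellation between the cyclic drift and the noise are due to Xiong and Xu \cite{XX}. The first three terms of \eqref{eq:Phi} are their regularization up to a constant, and the last is a small multiple of their power entropy, taken at the exponent $1/2$. Square-root coordinates are familiar for the Cox--Ingersoll--Ross equation \cite{DNS12}. It is also classical to use a uniqueness estimate to prove convergence of approximations; see, for example, \cite{GR11}. For proofs of It\^o's formula by spatial smoothing, and for its use in proving positivity, see Krylov \cite{Kr13}. What we add is the combination \eqref{eq:Phi}, the inequality in Lemma~\ref{lem:key}, and the resulting direct construction. No result of \cite{XX} is used in the proofs.

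Section~\ref{sec:main} contains the assumptions and the theorems. The approximations are defined in Section~\ref{sec:approx} and estimated in Section~\ref{sec:apriori}. The Hellinger inequality is proved in Section~\ref{sec:hellinger}, and the solution is constructed in Section~\ref{sec:limit}. Two standard lemmas on the linear heat equation are proved in Appendix~\ref{app}.

\section{Preliminaries and main results}\label{sec:main}

Write $I=(0,1)$, $H=L^2(I)$ and $V=H^1(I)$, and let $\ip{\cdot}{\cdot}$ be the inner product of $H$. The operator $A=\frac12\Delta$ with Neumann conditions has orthonormal eigenfunctions $e_0=1$ and $e_k=\sqrt2\cos(k\pi x)$, $k\ge1$, with eigenvalues $-\nu_k=-k^2\pi^2/2$. For $t>0$, the operator $P_t=e^{tA}$ has a smooth Markov kernel $p_t(x,x')$. The semigroup $(P_t)$ is strongly continuous and contractive on each of $H$, $V$ and $C(\bar I)$.

\begin{assumption}\label{ass:coeff}
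We have $K\ge2$. The deterministic functions $q_{ij}$, $\theta_i$ and $\lambda_i=\sum_m\sigma_{im}^2$ belong to $L^\infty(I)$, with $\theta_i\ge0$ and with $q_{ij}\ge0$ for $i\ne j$. The initial state $u_0\in C(\bar I)^K$ is deterministic and nonnegative.
\end{assumption}

\begin{assumption}\label{ass:gap}
For each $i$, we have $q_{i,i+1}\ge\lambda_i/4$ almost everywhere.
\end{assumption}

The hypotheses of \cite{XX} are $u_0\in V^K$, $\sum_m\|\sigma_{im}\|_\infty^2<\infty$, the same conditions on $q_{ij}$ and $\theta_i$, and a strict gap. They imply Assumptions~\ref{ass:coeff} and~\ref{ass:gap}.

Fix $T>0$ and a stochastic basis that satisfies the usual conditions and carries a family $W=(\beta_{im})$ of independent $(\cF_t)$-Brownian motions. Let $\cE_T$ be the Banach space of progressively measurable processes in
\[
 L^2\bigl(\Omega;C([0,T];H)\bigr)\cap L^2\bigl(\Omega\times[0,T];V\bigr).
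\]
Let $f$ and $g_m$ be progressively measurable $H$-valued processes such that
\begin{equation}\label{eq:N}
 N=\Bigl(\|f\|_H^2+\sum_m\|g_m\|_H^2\Bigr)^{1/2}\in L^2(\Omega\times[0,T]).
\end{equation}
Given independent $(\cF_t)$-Brownian motions $\beta_m$, we say that $X\in\cE_T$ \emph{solves the heat equation with data $(f,g)$} if, for each $\varphi\in V$ and $t\le T$, almost surely
\begin{equation}\label{eq:linear}
 \ip{X(t)}{\varphi}=\ip{X(0)}{\varphi}
 +\int_0^t\Bigl[-\frac12\ip{\partial_xX}{\partial_x\varphi}+\ip f\varphi\Bigr]\dd s
 +\sum_m\int_0^t\ip{g_m}{\varphi}\dd\beta_m.
\end{equation}
Taking $\varphi=e_k$ and solving the resulting scalar linear equation gives the mild form
\begin{equation}\label{eq:mild}
 X(t)=P_tX(0)+\int_0^tP_{t-s}f(s)\dd s+\sum_m\int_0^tP_{t-s}g_m(s)\dd\beta_m(s).
\end{equation}

\begin{definition}\label{def:sol}
Put $F_i(u)=\sum_jq_{ij}u_j+\theta_i$. A \emph{weak variational (WV) solution} of \eqref{eq:spde} is a nonnegative $u\in\cE_T^K$, on some stochastic basis as above, such that $u(0)=u_0$ and each $u_i$ satisfies \eqref{eq:linear} with
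\[
 f=F_i(u),\qquad g_m=\sigma_{im}\sqrt{u_iu_{i+1}},\qquad\beta_m=\beta_{im}.
\]
It is \emph{probabilistically strong} if it is adapted to the completed natural filtration $(\cF_t^W)$ of $W$. Two solutions are \emph{synchronized} if they share the stochastic basis and the noise.
\end{definition}

These are the solution concepts of \cite{XX}. Besides basic stochastic calculus, including the Burkholder--Davis--Gundy (BDG) inequality and Kolmogorov's criterion in Hilbert spaces \cite{DPZ14}, we use the following special cases of \cite[Theorems~4.2.4 and~4.2.5]{PR07}.
\begin{itemize}
\item[(F1)] If $F:H^K\to H^K$ and $G:H^K\to L_2(\ell^2,H^K)$ are globally Lipschitz, then the equation $\dd u=(Au+F(u))\dd t+G(u)\dd W$, $u(0)=u_0$, has a unique variational solution in $\cE_T^K$ on any given stochastic basis. Here $L_2$ denotes the Hilbert--Schmidt operators.
\item[(F2)] If $X$ solves the heat equation with data $(f,g)$, then
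\[
 \dd\|X\|_H^2+\|\partial_xX\|_H^2\dd t
 =\Bigl(2\ip Xf+\sum_m\|g_m\|_H^2\Bigr)\dd t+2\sum_m\ip X{g_m}\dd\beta_m.
\]
\end{itemize}

Define
\[
 h(y,z)=(\sqrt y-\sqrt z)^2,\qquad
 \cH(u,v)=\sum_{i=1}^K\int_Ih(u_i,v_i)\dd x,\qquad
 \gamma=\max_j\Bigl\|\Bigl(\sum_{i=1}^Kq_{ij}\Bigr)^+\Bigr\|_\infty.
\]

\begin{theorem}[Hellinger stability and pathwise uniqueness]\label{thm:stability}
Suppose that Assumptions~\ref{ass:coeff} and~\ref{ass:gap} hold. Synchronized WV solutions $u,v$ with initial states $u_0,v_0$ satisfy
\[
 \E\cH(u(t),v(t))\le e^{\gamma t}\,\cH(u_0,v_0),\qquad t\le T.
\]
If $u_0=v_0$, they are indistinguishable.
\end{theorem}

\begin{theorem}[Strong well-posedness]\label{thm:main}
Suppose that Assumptions~\ref{ass:coeff} and~\ref{ass:gap} hold. For any prescribed $W$, equation \eqref{eq:spde} has a global, nonnegative, probabilistically strong WV solution, and it is unique among all WV solutions driven by $W$. Its components satisfy the mild equation \eqref{eq:mild}. For all $T>0$ and $q\ge1$, it has a version in $C([0,T];C(\bar I)^K)$ and
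\begin{equation}\label{eq:energy}
 \E\sup_{t\le T}\|u(t)\|_{H^K}^{2q}+\E\Bigl(\int_0^T\|u(t)\|_{V^K}^2\dd t\Bigr)^q
 \le C_{q,T}\bigl(1+\|u_0\|_{H^K}^{2q}\bigr).
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} contains the main theorem of Xiong and Xu \cite[Theorem~2.8]{XX}. Theorem~\ref{thm:stability} contains \cite[Theorem~2.7]{XX}, whose exponent $\max_j\|2q_{jj}^++\sum_{i\ne j}q_{ij}\|_\infty$ is at least $\gamma$. Their entropy estimate \cite[Theorem~2.6]{XX} is not needed here, but we recover it in Proposition~\ref{prop:entropy}.

Constants $C$ may depend on $K$, $T$, the moment exponent and the $L^\infty$ norms in Assumption~\ref{ass:coeff}. In Sections~\ref{sec:hellinger} and~\ref{sec:limit} they may also depend on the initial states. They never depend on the parameters $\delta$, $\delta'$ and $\eps$.

\section{Lipschitz approximations}\label{sec:approx}

For $0\le\delta\le1$ and $y,c\in\R$, set
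\[
 b_\delta(y,c)=\Bigl(\sqrt{y^+c^+}-\delta\bigl(|y|+|c|\bigr)\Bigr)^+.
\]

\begin{lemma}\label{lem:b}
The function $b_\delta$ vanishes if $y\le0$ or $c\le0$, and
\begin{equation}\label{eq:b}
 0\le\sqrt{yc}-b_\delta(y,c)\le\delta(y+c),\qquad y,c\ge0.
\end{equation}
If $\delta>0$, then $b_\delta$ is globally Lipschitz on $\R^2$.
\end{lemma}

\begin{proof}
Only the last claim needs an argument. On the open set $\{b_\delta>0\}$ we have $y,c>0$ and $\sqrt{yc}>\delta\max\{y,c\}$. Hence $\sqrt{c/y}$ and $\sqrt{y/c}$ are less than $1/\delta$, and both partial derivatives of $b_\delta$ are bounded by $1/\delta$ on this set. As $b_\delta$ is continuous and vanishes elsewhere, it is Lipschitz.
\end{proof}

A \emph{$\delta$-solution} is defined as in Definition~\ref{def:sol}, with $\sqrt{u_iu_{i+1}}$ replaced by $b_\delta(u_i,u_{i+1})$ and with no sign condition on $u$. Thus WV solutions are exactly the nonnegative $0$-solutions. For $w\in H$,
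\begin{equation}\label{eq:HS}
 \sum_m\|\sigma_{im}w\|_H^2=\int_I\lambda_iw^2\dd x\le\|\lambda_i\|_\infty\|w\|_H^2.
\end{equation}
By Lemma~\ref{lem:b}, the coefficients therefore satisfy the hypothesis of (F1) when $\delta>0$. Applying (F1) with the filtration $(\cF_t^W)$, we obtain a $\delta$-solution $u^\delta$ that is adapted to the prescribed noise.

\section{Uniform a priori estimates}\label{sec:apriori}

The results of this section use the linear estimates of Lemma~\ref{lem:linear} and the It\^o formula of Lemma~\ref{lem:ito}. The first two propositions need only Assumption~\ref{ass:coeff}.

\begin{proposition}[Moments and continuous paths]\label{prop:moments}
Every $\delta$-solution $u$, $0\le\delta\le1$, satisfies \eqref{eq:energy}. It has a version in $C([0,T];C(\bar I)^K)$, and for all $q\ge1$,
\begin{equation}\label{eq:sup}
 \E\sup_{t\le T,\,x\in\bar I}|u(t,x)|^q\le C\bigl(1+\|u_0\|_\infty^q\bigr).
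\end{equation}
The constants do not depend on $\delta$.
\end{proposition}

\begin{proof}
By \eqref{eq:HS} and $b_\delta(y,c)\le|y|+|c|$, the quantity \eqref{eq:N} for each $u_i$ satisfies
\begin{equation}\label{eq:growth}
 N\le C(1+\|u\|_{H^K}).
\end{equation}
Let $\tau_n$ be the first time at which $\|u\|_{H^K}\ge n$, where $n>\|u_0\|_{H^K}$. Lemma~\ref{lem:linear}(a) shows that the bounded function $m(t)=\E\sup_{s\le t\wedge\tau_n}\|u(s)\|_{H^K}^{2q}$ satisfies
\[
 m(t)\le C\bigl(1+\|u_0\|_{H^K}^{2q}\bigr)+C\int_0^tm(s)\dd s.
\]
Gronwall's lemma and $n\to\infty$ bound the first term of \eqref{eq:energy}. With this bound and \eqref{eq:growth}, Lemma~\ref{lem:linear}(a) controls the second term. Lemma~\ref{lem:linear}(b) gives continuity and \eqref{eq:sup} for $q>16$, and Jensen's inequality covers smaller $q$.
\end{proof}

From now on we use the continuous versions. By \eqref{eq:energy}, \eqref{eq:sup} and \eqref{eq:growth}, the components of $\delta$-solutions satisfy the moment hypothesis of Lemma~\ref{lem:ito}.

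\begin{proposition}[Positivity]\label{prop:positive}
Every $\delta$-solution is nonnegative.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:ito} to $u_i$ and the convex $C^2$ function $\Psi(y)=(y^-)^3$, where $y^-=\max\{-y,0\}$. The gradient term is nonpositive. The noise term is zero, since $\Psi''(y)b_\delta(y,c)^2=0$ for all $y,c$. The sign conditions on $q_{ij}$ and $\theta_i$ give
\[
 \Psi'(u_i)F_i(u)\le3(u_i^-)^2\sum_j|q_{ij}|u_j^-\le C\sum_j(u_j^-)^3.
\]
So $m(t)=\sum_i\E\int_I(u_i^-(t))^3\dd x$ satisfies $m(t)\le C\int_0^tm(s)\dd s$. Hence $m=0$, and continuity of the paths gives the claim.
\end{proof}

The next estimate and its proof are those of \cite{XX}. We include it to show that the same It\^o formula covers it. It is not used below.

\begin{proposition}[Power entropy]\label{prop:entropy}
Suppose that $q_{i,i+1}-\lambda_i/4\ge\kappa>0$ for all $i$, and put $\mathcal R_i=\sum_{j\ne i,i+1}q_{ij}u_j$. There is $p\in(0,1/2)$ such that every WV solution satisfies
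\[
 \sup_{0<\eta\le1}\E\int_0^T\!\!\int_I\Bigl[\frac{|\partial_xu_i|^2}{(u_i+\eta)^{2-p}}
 +\frac{u_{i+1}+\mathcal R_i+\theta_i}{(u_i+\eta)^{1-p}}\Bigr]\dd x\dd t\le C,
\]
where $C$ also depends on $\kappa$ and $u_0$. In particular, the integrals of $|\partial_xu_i|^2$ and of $u_{i+1}+\mathcal R_i+\theta_i$ over $\{u_i\le\eta\}\subset\Omega\times[0,T]\times I$ are at most $C\eta^{2-p}$ and $C\eta^{1-p}$, respectively.
\end{proposition}

\begin{proof}
Take $p$ so close to $1/2$ that $q_{i,i+1}-\frac{1-p}2\lambda_i\ge\kappa/2$ for all $i$, and put $w=u_i+\eta$. For $\Psi(y)=(y+\eta)^p$, the integrand in Lemma~\ref{lem:ito} is at least
\[
 \frac{p(1-p)}2w^{p-2}|\partial_xu_i|^2+pw^{p-1}\Bigl(\frac\kappa2u_{i+1}+\mathcal R_i+\theta_i\Bigr)-p|q_{ii}|w^p,
\]
because $u_i\le w$. Since $0\le w^p\le2+u_i$, the estimate follows from \eqref{eq:energy}. For the last claim, note that $w\le2\eta$ on $\{u_i\le\eta\}$.
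\end{proof}

\section{A corrected Hellinger function}\label{sec:hellinger}

Fix $0<\eps\le1$, and let $\Phi$, $r$ and $s$ be as in \eqref{eq:Phi}. For $y,z\ge0$ we have $r,s\ge\eps^2$, and
\begin{equation}\label{eq:derivatives}
\begin{gathered}
 \Phi_y=1-\frac{s+\eps}r,\qquad\Phi_z=1-\frac{r+\eps}s,\\
 \Phi_{yy}=\frac{s+\eps}{2r^3},\qquad\Phi_{zz}=\frac{r+\eps}{2s^3},\qquad\Phi_{yz}=-\frac1{2rs}.
\end{gathered}
\end{equation}
Thus $\Phi$ and these derivatives grow at most polynomially on $[0,\infty)^2$. Moreover $\Phi$ is convex, since $\Phi_{yy}>0$ and $\Phi_{yy}\Phi_{zz}\ge\Phi_{yz}^2$. We write $D^2\Phi[\xi,\zeta]=\Phi_{yy}\xi^2+2\Phi_{yz}\xi\zeta+\Phi_{zz}\zeta^2$. All derivatives below are evaluated at $(y,z)$.

\begin{lemma}[Drift terms]\label{lem:drift}
For $y,z,c,d\ge0$,
\begin{gather}
 c\Phi_y+d\Phi_z\le h(c,d),\label{eq:offdiag}\\
 h(y,z)-8\eps\sqrt{1+y+z}\le\Phi(y,z)\le y\Phi_y+z\Phi_z\le h(y,z).\label{eq:diag}
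\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:offdiag} follows from $cs/r+dr/s\ge2\sqrt{cd}$. Its case $(c,d)=(y,z)$ is the last inequality of \eqref{eq:diag}. The middle inequality follows from $y\le r^2$ and $z\le s^2$. For the first, $r-\sqrt y$ and $s-\sqrt z$ are at most $\eps^2$, so $rs-\sqrt{yz}\le\eps^2(r+s)$. Hence
\[
 h-\Phi=2(rs-\sqrt{yz})+2\eps(r+s)\le4\eps(r+s)\le8\eps\sqrt{1+y+z}.\qedhere
\]
\end{proof}

The next lemma is the heart of the proof. It shows that adding the noise term changes \eqref{eq:offdiag} by an error of order $\eps$, uniformly up to the boundary of the quadrant.

\begin{lemma}[Catalytic inequality]\label{lem:key}
Let $y,z,c,d\ge0$ and $0\le\delta,\delta'\le\eps^3$. Put $\xi=b_\delta(y,c)$ and $\zeta=b_{\delta'}(z,d)$. Then
\begin{equation}\label{eq:key}
 c\Phi_y+d\Phi_z+2D^2\Phi[\xi,\zeta]\le h(c,d)+3\eps(1+y+z+c+d)^{3/2}.
\end{equation}
\end{lemma}

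\begin{proof}
By \eqref{eq:derivatives}, the left side equals
\[
 c+d-\frac{s+\eps}{r^3}(cr^2-\xi^2)-\frac{r+\eps}{s^3}(ds^2-\zeta^2)-\frac{2\xi\zeta}{rs}.
\]
Since $\xi^2\le yc$ and $\zeta^2\le zd$, we have $cr^2-\xi^2\ge\eps^4c$ and $ds^2-\zeta^2\ge\eps^4d$. In particular $\xi/r\le\sqrt c$ and $\zeta/s\le\sqrt d$, which gives
\[
 \sqrt{cd}-\frac{\xi\zeta}{rs}\le\sqrt d\Bigl(\sqrt c-\frac\xi r\Bigr)+\sqrt c\Bigl(\sqrt d-\frac\zeta s\Bigr).
\]
The left side of \eqref{eq:key} is therefore at most
\begin{equation}\label{eq:split}
 h(c,d)+\Bigl[2\sqrt d\Bigl(\sqrt c-\frac\xi r\Bigr)-\frac{\eps^5c}{r^3}\Bigr]
 +\Bigl[2\sqrt c\Bigl(\sqrt d-\frac\zeta s\Bigr)-\frac{\eps^5d}{s^3}\Bigr].
\end{equation}
The two negative terms here come from the correction $-2\eps(r+s)$ in $\Phi$.

By \eqref{eq:b}, together with $1-\sqrt y/r\le1-y/r^2=\eps^4/r^2$ and $\delta/r\le\eps$,
\[
 \sqrt c-\frac\xi r\le\frac{\eps^4\sqrt c}{r^2}+\eps(y+c).
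\]
The arithmetic--geometric mean inequality and $r\ge\eps^2$ give
\[
 \frac{2\eps^4\sqrt{cd}}{r^2}\le\frac{\eps^5c}{r^3}+\frac{\eps^3d}r\le\frac{\eps^5c}{r^3}+\eps d.
\]
So the first bracket in \eqref{eq:split} is at most $\eps d+2\eps\sqrt d\,(y+c)$. By symmetry, the second is at most $\eps c+2\eps\sqrt c\,(z+d)$. Adding these bounds proves \eqref{eq:key}.
\end{proof}

\begin{proposition}[Comparison of two approximations]\label{prop:compare}
Suppose that Assumptions~\ref{ass:coeff} and~\ref{ass:gap} hold. Let $u$ be a $\delta$-solution and $v$ a synchronized $\delta'$-solution, with $0\le\delta,\delta'\le\eps^3$. Then
\begin{equation}\label{eq:compare}
 \E\cH(u(t),v(t))\le e^{\gamma t}\bigl(\cH(u_0,v_0)+C\eps\bigr),\qquad t\le T.
\end{equation}
\end{proposition}

\begin{proof}
Both solutions are nonnegative by Proposition~\ref{prop:positive}. Fix $i$ and apply Lemma~\ref{lem:ito} to $\Phi$ and the pair $(u_i,v_i)$. Its noise coefficients are $\sigma_{im}(\xi,\zeta)$, where $\xi=b_\delta(u_i,u_{i+1})$ and $\zeta=b_{\delta'}(v_i,v_{i+1})$. The gradient term is nonpositive by convexity, so
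\[
 \E\int_I\Phi(u_i(t),v_i(t))\dd x\le\int_I\Phi(u_i(0),v_i(0))\dd x+\E\int_0^t\!\!\int_IL_i\dd x\dd t'.
\]
Here, with derivatives evaluated at $(u_i,v_i)$ and with $B_j=u_j\Phi_y+v_j\Phi_z$,
\begin{align*}
 L_i&=\theta_i(\Phi_y+\Phi_z)+\sum_jq_{ij}B_j+\frac{\lambda_i}2D^2\Phi[\xi,\zeta]\\
 &=\theta_i(\Phi_y+\Phi_z)+q_{ii}B_i+\sum_{j\ne i,i+1}q_{ij}B_j
 +\Bigl(q_{i,i+1}-\frac{\lambda_i}4\Bigr)B_{i+1}
 +\frac{\lambda_i}4\bigl(B_{i+1}+2D^2\Phi[\xi,\zeta]\bigr).
\end{align*}
Write $h_j=h(u_j,v_j)$, and consider the five terms of the last line. The first is nonpositive, by \eqref{eq:offdiag} with $c=d=1$. In the second, $|B_i-h_i|\le8\eps\sqrt{1+u_i+v_i}$ by \eqref{eq:diag}. In the third and fourth, the coefficients are nonnegative by assumption, and $B_j\le h_j$ by \eqref{eq:offdiag}. The fifth is bounded by Lemma~\ref{lem:key}. Altogether,
\[
 L_i\le\sum_jq_{ij}h_j+C\eps\bigl(1+|u|^2+|v|^2\bigr).
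\]
Now sum over $i$ and use $\sum_iq_{ij}\le\gamma$. Replace $\Phi$ by $h$ at times $0$ and $t$ by means of \eqref{eq:diag}, and bound the errors by \eqref{eq:energy}. This gives
\[
 \E\cH(u(t),v(t))\le\cH(u_0,v_0)+C\eps+\gamma\int_0^t\E\cH(u(t'),v(t'))\dd t'.
\]
The left side is bounded in $t$ by \eqref{eq:energy}, so Gronwall's lemma yields \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Take $\delta=\delta'=0$ in \eqref{eq:compare} and let $\eps\downarrow0$. If $u_0=v_0$, then almost surely $u(t)=v(t)$ for all rational $t$, and hence for all $t$ by continuity.
\end{proof}

\section{Convergence and identification of the limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work with the filtration $(\cF_t^W)$ and the solutions $u^\delta$, $0<\delta\le1$, of Section~\ref{sec:approx}. Let $L^2$ stand for $L^2(\Omega\times[0,T]\times I)$.

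\emph{Step 1: the approximations are Cauchy.}
Apply \eqref{eq:compare} with $\eps=(\delta\vee\delta')^{1/3}$. Since $(y-z)^2\le h(y,z)^{1/2}(\sqrt y+\sqrt z)^3$, the Cauchy--Schwarz inequality and \eqref{eq:sup} give, for $t\le T$,
\[
 \E\|u^\delta(t)-u^{\delta'}(t)\|_{H^K}^2
 \le C\bigl(\E\cH(u^\delta(t),u^{\delta'}(t))\bigr)^{1/2}
 \le C(\delta\vee\delta')^{1/6}.
\]
So each $u_i^\delta$ converges in $L^2$, as $\delta\downarrow0$, to some $\bar u_i\ge0$.

\emph{Step 2: the coefficients converge.}
Clearly $F_i(u^\delta)\to F_i(\bar u)$ in $L^2$. By \eqref{eq:b},
\[
 \bigl|b_\delta(u_i^\delta,u_{i+1}^\delta)-\sqrt{\bar u_i\bar u_{i+1}}\bigr|
 \le\delta(u_i^\delta+u_{i+1}^\delta)+\bigl|u_i^\delta u_{i+1}^\delta-\bar u_i\bar u_{i+1}\bigr|^{1/2}.
\]
The right side tends to zero in $L^2$, because products of $L^2$-convergent families converge in $L^1$. By \eqref{eq:HS}, the noise coefficients of $u_i^\delta$ therefore converge to $(\sigma_{im}\sqrt{\bar u_i\bar u_{i+1}})_m$ in $L^2(\Omega\times[0,T];\ell^2(H))$.

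\emph{Step 3: the limit is a strong solution.}
The difference $u_i^\delta-u_i^{\delta'}$ solves the heat equation with zero initial value. By Step~2, its data satisfy $\E\int_0^TN^2\dd t\to0$ as $\delta,\delta'\downarrow0$. Lemma~\ref{lem:linear}(a) with $q=1$ then shows that $(u^\delta)$ is Cauchy in $\cE_T^K$. Its limit $u$ is $(\cF_t^W)$-adapted and equals $\bar u$ almost everywhere. Every term of \eqref{eq:linear} converges in $L^2(\Omega)$, so $u$ is a $0$-solution. It is nonnegative by Proposition~\ref{prop:positive}, and is thus a probabilistically strong WV solution. It remains a solution for any larger filtration for which the $\beta_{im}$ are independent Brownian motions, since the stochastic integrals are unchanged.

The mild equation holds by \eqref{eq:mild}. Proposition~\ref{prop:moments} gives the continuous version and \eqref{eq:energy}, and Theorem~\ref{thm:stability} gives uniqueness. By uniqueness, the solutions for $T=1,2,\ldots$ are consistent and define a global solution.
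\end{proof}

\appendix

\section{Linear estimates and an It\^o formula}\label{app}

\begin{lemma}[Linear estimates]\label{lem:linear}
Let $X$ solve the heat equation with data $(f,g)$ and deterministic initial value $X_0\in C(\bar I)$, and let $N$ be as in \eqref{eq:N}.

\textup{(a)} For $q\ge1$ and every stopping time $\tau\le T$,
\[
 \E\sup_{t\le\tau}\|X(t)\|_H^{2q}+\E\Bigl(\int_0^\tau\|X\|_V^2\dd t\Bigr)^q
 \le C\Bigl(\|X_0\|_H^{2q}+\E\int_0^\tau N^{2q}\dd t\Bigr).
\]

\textup{(b)} If $q>16$ and $M=\sup_{t\le T}\|N(t)\|_{L^q(\Omega)}<\infty$, then $X$ has a version in $C([0,T];C(\bar I))$, and $\E\sup_{t,x}|X(t,x)|^q\le C(\|X_0\|_\infty^q+M^q)$.
\end{lemma}

\begin{proof}
(a) By further stopping and monotone convergence, we may assume that $X^*=\sup_{t\le\tau}\|X(t)\|_H$ is bounded. Put $J=(\int_0^\tau N^2\dd t)^{1/2}$. Up to time $\tau$, the drift on the right of (F2) contributes at most $2\sqrt T X^*J+J^2$, and the martingale has bracket at most $4(X^*J)^2$. By BDG,
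\[
 \E(X^*)^{2q}+\E\Bigl(\int_0^\tau\|\partial_xX\|_H^2\dd t\Bigr)^q
 \le C\bigl(\|X_0\|_H^{2q}+\E J^{2q}+\E(X^*J)^q\bigr).
\]
Young's inequality bounds the last term, including its constant, by $\frac12\E(X^*)^{2q}+C\E J^{2q}$. We conclude using $J^{2q}\le C\int_0^\tau N^{2q}\dd t$ and $\int_0^\tau\|X\|_H^2\dd t\le T(X^*)^2$.

(b) Let $Y$ be the Hilbert space with norm $\|w\|_Y^2=\sum_k(1+\nu_k)^{3/4}\ip w{e_k}^2$. It embeds in $C(\bar I)$, since $|e_k|\le\sqrt2$ and $\sum_k(1+\nu_k)^{-3/4}<\infty$. The eigenfunction expansion and the bound $1-e^{-\nu a}\le(\nu a)^{1/16}$ give, for $0<t,a\le T$,
\[
 \|P_t\|_{H\to Y}\le Ct^{-3/8},\qquad\|P_{t+a}-P_t\|_{H\to Y}\le Ca^{1/16}t^{-7/16}.
\]
Put $Z(t)=X(t)-P_tX_0$. In \eqref{eq:mild}, apply Cauchy--Schwarz to the drift and BDG in $Y$ to the stochastic integral, and then apply Minkowski's inequality. This gives
\[
 \|Z(t+a)-Z(t)\|_{L^q(\Omega;Y)}
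 \le CM\Bigl(a^{1/8}\int_0^Ts^{-7/8}\dd s+\int_0^as^{-3/4}\dd s\Bigr)^{1/2}\le CMa^{1/16}.
\]
As $q>16$ and $Z(0)=0$, Kolmogorov's criterion provides a $Y$-continuous version with $\E\sup_t\|Z(t)\|_Y^q\le CM^q$. Finally, $t\mapsto P_tX_0$ is continuous in $C(\bar I)$ and bounded by $\|X_0\|_\infty$.
\end{proof}

\begin{lemma}[It\^o formula in expectation]\label{lem:ito}
Let $X=(X_1,\ldots,X_n)$, where each $X_k$ solves the heat equation with data $(f_k,g_k)$ and a deterministic initial value, and all are driven by the same $(\beta_m)$. Write $f=(f_k)_k$ and $g_m=(g_{km})_k$, and let $N_k$ be given by \eqref{eq:N}. Suppose that $X$ is continuous on $[0,T]\times\bar I$ with values in $\mathcal O$, where $\mathcal O=\R^n$ or $\mathcal O=[0,\infty)^n$, and that
\[
 R=1+\sup_{t,x}|X(t,x)|+\sup_{t,k}N_k(t)+\int_0^T\|X\|_{V^n}^2\dd t
\]
has moments of all orders. Let $\Psi$ be $C^2$ near $\mathcal O$, with $\Psi$, $\nabla\Psi$ and $D^2\Psi$ of polynomial growth on $\mathcal O$. Then, with $D^2\Psi[w]=w^{\mathsf T}D^2\Psi\,w$,
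\begin{multline}\label{eq:ito}
 \E\int_I\Psi(X(t))\dd x=\int_I\Psi(X(0))\dd x\\
 +\E\int_0^t\!\!\int_I\Bigl\{\nabla\Psi(X)\cdot f+\frac12\sum_mD^2\Psi(X)[g_m]-\frac12D^2\Psi(X)[\partial_xX]\Bigr\}\dd x\dd s.
\end{multline}
\end{lemma}

\begin{proof}
For $\rho>0$, put $X^\rho=P_\rho X$. It takes values in $\mathcal O$ and is bounded by $R$, because $P_\rho$ is Markov. Taking $\varphi=p_\rho(x,\cdot)$ in \eqref{eq:linear} shows that, for each $x$, $X^\rho(\cdot,x)$ is an $\R^n$-valued It\^o process:
\[
 \dd X^\rho(t,x)=\Bigl(\frac12\partial_x^2X^\rho+P_\rho f\Bigr)(t,x)\dd t+\sum_mP_\rho g_m(t,x)\dd\beta_m.
\]
Its drift and the $\ell^2$ norm of its noise coefficient are bounded by $C_\rho R$. Apply the classical It\^o formula to $\Psi(X^\rho(t,x))$, take expectations and integrate in $x$. The moments of $R$ justify Fubini's theorem and show that the stochastic integral has mean zero. Since $\partial_xX^\rho=0$ at $x=0,1$,
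\[
 \int_I\nabla\Psi(X^\rho)\cdot\partial_x^2X^\rho\dd x=-\int_ID^2\Psi(X^\rho)[\partial_xX^\rho]\dd x.
\]
We obtain \eqref{eq:ito} with $(X,f,g)$ replaced by $(P_\rho X,P_\rho f,P_\rho g)$.

Now let $\rho\downarrow0$. At each time, $X^\rho\to X$ uniformly in $x$. For almost every $(\omega,s)$, we also have $X^\rho\to X$ in $V^n$, $P_\rho f\to f$ in $H^n$, and $P_\rho g\to g$ in $\ell^2(H^n)$. Hence all the spatial integrals converge. As $P_\rho$ is a contraction, for some $\ell$ the endpoint terms are dominated by $CR^\ell$ and the others by $CR^\ell(1+\|X(s)\|_{V^n}^2)$. These bounds are integrable, so dominated convergence proves \eqref{eq:ito}.
\end{proof}

\end{document}
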